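# Number fluctuations bound the response of every reversible deficiency zero chemical reaction network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the static response of a reversible mass-action network of deficiency zero is bounded by its number fluctuations, at any volume and arbitrarily far from equilibrium. This settles a conjecture of Chun and Horowitz. The prefactor in the bound depends only on the network, the species and the perturbed reaction. Its optimal value is the same for single-rate and symmetric perturbations, and the latter carry the optimal thermodynamic factor tanh(𝓕/4). In the macroscopic limit we obtain the optimal prefactor in closed form, and for enzyme–substrate binding networks we show that this value holds at all copy numbers. A two-species example shows that both trade-offs can fail at deficiency one.

## I. Introduction

Chemical networks in a cell must react to signals while working with small, noisy numbers of molecules. At equilibrium, sensitivity and noise cannot be adjusted separately. The fluctuation-dissipation theorem [1] ties the response of a mean number $\langle n\rangle$ to its chemical potential $\mu$ to the variance,

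$$
\frac{\partial\langle n\rangle}{\partial\mu}=\beta\,\mathrm{Var}\{n\}. \tag{1}
$$

Driving breaks this equality, and one would like to know how much of it survives.

For finite Markov jump processes the answer is well developed. Owen, Gingrich and Horowitz bounded the response to changes in the rates, using the thermodynamic force [2]. Later work related these bounds to the topology of the state graph [3–5]. Other relations connect response to the fluctuations of time-integrated observables [6–8]. A chemical reaction network (CRN) poses a further difficulty: one rate constant controls a number of transitions that grows with system size.

Chun and Horowitz [9] proposed that the number variance nevertheless bounds the response of a CRN. They proved this for linear networks, for birth-death networks, and for certain species that enter no conservation law. For general networks of deficiency zero they obtained bounds involving covariances between different species. From numerical studies of three models they conjectured that the variance alone suffices, with three properties:

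1. Single-rate and symmetric perturbations share one prefactor.
2. The force enters through $\tanh(\mathcal F/4)$.
3. The prefactor does not depend on the size of the state space.

Recent work on these networks has found exact linear relations among mass-action monomials [10,11]. To our knowledge, the conjecture itself has remained open.

In this paper we prove it. For every reversible mass-action CRN of deficiency zero, every species $i$ and every reaction channel $\rho$, there is a finite number $\alpha$ such that

$$
\left|k_{\pm\rho}\frac{\partial\langle n_i\rangle}{\partial k_{\pm\rho}}\right|\le\alpha\,\mathrm{Var}\{n_i\}, \tag{2}
$$

$$
\left|k_{+\rho}\frac{\partial\langle n_i\rangle}{\partial k_{+\rho}}+k_{-\rho}\frac{\partial\langle n_i\rangle}{\partial k_{-\rho}}\right|\le\alpha\,\mathrm{Var}\{n_i\}\tanh\!\left(\frac{\mathcal F}{4}\right). \tag{3}
$$

These hold for all rate constants, all volumes and all connected components of the state space. Here $\mathcal F$ is the largest thermodynamic force on a cycle through $\rho$. If $\rho$ lies on a cycle, the smallest $\alpha$ in (2) also makes (3) optimal at every positive force.

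The main new ingredient is a covariance inequality for the product-form steady state,

$$
|\mathrm{Cov}\{n_i,n_j\}|\le C\,\mathrm{Var}\{n_i\}, \tag{4}
$$

with $C$ depending only on the network. The Cauchy–Schwarz inequality cannot give (4), because species $j$ may fluctuate far more than species $i$. We prove (4) by combining a proximity argument from integer programming [12–14] with a uniform bound on the distance between the mean and the most probable state.

Section II fixes notation, and Sec. III presents a solvable example. In Sec. IV we prove (2)–(4) and calculate prefactors, including all those estimated numerically for the deficiency zero models of Ref. [9]. Section V gives the counterexample at deficiency one, and Sec. VI concludes. The longer steps are proved in the appendices.

## II. Chemical Reaction Networks

### A. Constituents and network structure

We consider $N_S$ species and finitely many reversible channels $\nu_\rho^+\rightleftharpoons\nu_\rho^-$ with positive rate constants $k_{\pm\rho}$. The distinct vectors among the $\nu^\pm_\rho\in\mathbb N^{N_S}$ are the complexes $y_l$. They are the vertices of the complex-reaction graph, whose edges are the channels. At most one channel joins any two complexes, and the connected pieces of the graph are called linkage classes.

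The reaction vectors $\Delta\nu_\rho=\nu_\rho^--\nu_\rho^+$ are the columns of the stoichiometric matrix $\mathsf S$. They span the stoichiometric subspace $\mathcal V$. If $\mathsf C$ is the incidence matrix of the graph, then $\ker\mathsf C\subseteq\ker\mathsf S$. The deficiency is $\delta=\dim\ker\mathsf S-\dim\ker\mathsf C$ [15]. We assume $\delta=0$ except in Sec. V.

### B. Dynamics and fluctuations

In a volume $\Omega$, the copy numbers $n\in\mathbb N^{N_S}$ jump by $\pm\Delta\nu_\rho$ at the rates

$$
w_{\pm\rho}(n)=k_{\pm\rho}\,\Omega^{1-\sum_j\nu^\pm_{j\rho}}\frac{n!}{(n-\nu_\rho^\pm)!}, \tag{5}
$$

which vanish unless $n\ge\nu_\rho^\pm$. Powers and factorials of vectors are products over components. The state space splits into connected components $\Gamma$. A component may be infinite, and it need not contain every state that the conservation laws allow.

When $\delta=0$, there is a positive concentration vector $x$ for which the one-way fluxes $J_{\pm\rho}=k_{\pm\rho}x^{\nu_\rho^\pm}$ balance at every complex [15]. This condition reads $x^{y_l}/x^{y_{l'}}=T_l/T_{l'}$ within each linkage class, where $T_l$ is the total weight of the spanning trees rooted at $l$. It fixes the projection of $\ln x$ on $\mathcal V$ as a smooth function of the rate constants. For any such $x$, the steady state on $\Gamma$ is [16]

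$$
\pi(n)=\frac{W(n)}{Z_\Gamma},\qquad W(n)=\frac{c^n}{n!},\qquad c=\Omega x. \tag{6}
$$

All averages below refer to one component. Our bounds pass to finite mixtures of components, because mixing can only increase the variance.

### C. Steady-state response

We perturb $\lambda=\ln k_{+\rho}$, $\lambda=\ln k_{-\rho}$, or the symmetric parameter $\lambda=B_\rho$, for which $\partial_\lambda=k_{+\rho}\partial_{k_{+\rho}}+k_{-\rho}\partial_{k_{-\rho}}$. Differentiating (6) gives [9]

$$
\partial_\lambda\langle n_i\rangle=\mathrm{Cov}\{n_i,u\cdot n\},\qquad u=\partial_\lambda\ln x. \tag{7}
$$

Differences of states in $\Gamma$ lie in $\mathcal V$, so only the projection of $u$ on $\mathcal V$ matters.

### D. Nonequilibrium thermodynamics

The force around a cycle is the sum of $\ln(k_{+\sigma}/k_{-\sigma})$ over its channels, with signs given by the orientation. We let $\mathcal F$ be the largest absolute force among the simple cycles of the complex-reaction graph that contain $\rho$. If there is none, $\mathcal F=0$.

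Let $a$ and $b$ label the complexes $\nu_\rho^+$ and $\nu_\rho^-$, and set $\theta=u\cdot\Delta\nu_\rho=\partial_\lambda\ln(T_b/T_a)$. We use the following result of Ref. [2], in the form given in Appendix B of Ref. [9]:

$$
|\theta|\le1\quad(\lambda=\ln k_{\pm\rho}),\qquad |\theta|\le\tanh(\mathcal F/4)\quad(\lambda=B_\rho). \tag{8}
$$

## III. A Parity Constraint

A small example shows why a macroscopic calculation cannot establish (2). Consider

$$
\emptyset\rightleftharpoons2A,\qquad\emptyset\rightleftharpoons A+B. \tag{9}
$$

Here $x_A^2=k_{+1}/k_{-1}$ and $x_Ax_B=k_{+2}/k_{-2}$. The macroscopic concentration of $A$ therefore does not respond to $k_{+2}$.

The stochastic dynamics conserve the parity of $n_A+n_B$. On the even and odd components, $Z_\Gamma$ equals $\cosh(c_A+c_B)$ and $\sinh(c_A+c_B)$, respectively. Equation (7) gives

$$
\frac{k_{+2}\,\partial\langle n_A\rangle/\partial k_{+2}}{\mathrm{Var}\{n_A\}}=\frac{\pm c_B}{\tfrac12\sinh[2(c_A+c_B)]\pm c_A}, \tag{10}
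$$

with the upper signs on the even component. The magnitude is less than one, and it approaches one when $c_A\ll c_B\ll1$. The optimal prefactor is thus $\alpha=1$, although the macroscopic response vanishes.

The ratio stays bounded because adding one molecule of $A$ shifts the conditional mean of $B$ by at most one molecule. To use this idea in general, divide $\Gamma$ into slices $\Gamma_m=\{n\in\Gamma:n_i=m\}$. Let $P_m$ be the probability of a nonempty slice and $\bar n(m)$ the conditional mean on it. Then

$$
\mathrm{Cov}\{n_i,n_j\}=\frac12\sum_{m,m'}P_mP_{m'}(m-m')\,[\bar n_j(m)-\bar n_j(m')]. \tag{11}
$$

Inequality (4) follows if $|\bar n_j(m)-\bar n_j(m')|\le C|m-m'|$. We must therefore locate conditional means to within a bounded number of molecules, even when their standard deviations are arbitrarily large.

## IV. Deficiency Zero

### A. Reduction to cuts

We first separate the kinetics from the fluctuations. Let $\mathcal L$ be the linkage class of $\rho$. A *cut* is a set $K\subset\mathcal L$ with $b\in K$ and $a\notin K$, such that $K$ and $\mathcal L\setminus K$ are both connected. These are the splittings used for finite Markov processes in Ref. [3].

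Since $\ker\mathsf S=\ker\mathsf C$, each cut determines a unique vector $\xi_K\in\mathcal V$ with

$$
\xi_K\cdot\Delta\nu_\sigma=\mathbb 1_K(\nu_\sigma^-)-\mathbb 1_K(\nu_\sigma^+)\quad\text{for every channel }\sigma. \tag{12}
$$

Thus the change in $\xi_K\cdot n$ counts the net number of reactions that cross the cut.

Set $\phi_l=u\cdot y_l$. Differentiating the flux balance at complex $l$ gives

$$
\sum_{l'}\left(J_{l'\to l}\,\phi_{l'}-J_{l\to l'}\,\phi_l\right)+\iota\,(\delta_{lb}-\delta_{la})=0. \tag{13}
$$

For the three perturbations, $\iota$ equals $J_{+\rho}$, $-J_{-\rho}$ and $J_{+\rho}-J_{-\rho}$.

The fluxes balance, so for $l\ne a,b$ this equation makes $\phi_l$ a weighted average of its neighbors. By the maximum principle, $\phi$ is constant on every other linkage class. On $\mathcal L$ we have $\phi=\phi_a+\theta h$, where $h$ has the same averaging property, $h_a=0$, $h_b=1$ and $0\le h\le1$.

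For $0\le t<1$, the level set $\{h>t\}$ is a cut. Indeed, suppose a connected piece of it missed $b$. The averaging property would spread the largest value of $h$ on that piece to all of $\mathcal L$, including $a$, which is impossible. The same argument with the smallest value applies to the complement.

Writing $h=\int_0^1\mathbb 1_{\{h>t\}}\,dt$ and using (7), we find

$$
\partial_\lambda\langle n_i\rangle=\theta\sum_Kp_K\,\mathrm{Cov}\{n_i,\xi_K\cdot n\},\qquad p_K\ge0,\quad\sum_Kp_K=1. \tag{14}
$$

Together with (8), this proves (2) and (3) with

$$
\alpha=\max_K\ \sup_{c,\Gamma}\ \frac{|\mathrm{Cov}\{n_i,\xi_K\cdot n\}|}{\mathrm{Var}\{n_i\}}, \tag{15}
$$

provided that this number is finite. Components on which $n_i$ is constant have zero response, and their ratio is taken to be zero.

No smaller prefactor works. Fix $x$, $\Omega$, $\Gamma$ and $K$. Any positive balanced fluxes define rate constants $k_{\pm\sigma}=J_{\pm\sigma}/x^{\nu_\sigma^\pm}$ with this same steady state. Choose equal fluxes in the two directions of each channel: $1$ on $\rho$, $1/R$ on the other channels that cross the cut, and $R$ on all remaining channels.

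As $R\to\infty$, any limit point of $h$ has the averaging property on each side of the cut separately. Hence $h\to\mathbb 1_K$ and $p_K\to1$. Summing (13) over $l\in K$ then gives

$$
\theta\to\iota/J_K, \tag{16}
$$

where $J_K$ is the limiting one-way flux across the cut. Here $J_K=1$, so $|\theta|\to1$ for either single-rate perturbation. Thus (15) is optimal in (2).

If $\rho$ lies on a cycle, a second channel $\sigma$ crosses the cut. Raise its flux to $1$ in each direction. Then add a one-way flux $e^{F/2}-1$ along $+\rho$ and around a simple cycle that crosses the cut only through $\rho$ and $\sigma$. Now $\iota=e^{F/2}-1$ and $J_K=e^{F/2}+1$, so $\theta\to\tanh(F/4)$.

Cycle forces are sums of $\ln(J_+/J_-)$. Along the chosen cycle this logarithm equals $F/2$ on $\rho$ and on $\sigma$, and on every other channel it tends to zero. Hence $\mathcal F\to F$. It follows that, for every $F>0$, the supremum of $|\partial_{B_\rho}\langle n_i\rangle|/\mathrm{Var}\{n_i\}$ over systems with $\mathcal F\le F$ is exactly $\alpha\tanh(F/4)$.

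### B. The covariance inequality

It remains to prove (4), which makes (15) finite.

Write $g\sqsubseteq v$ if $g_jv_j\ge0$ and $|g_j|\le|v_j|$ for all $j$. A sum $v=\sum_g\mu_gg$ with $\mu_g\ge0$ is *conformal* if every term satisfies $\mu_gg\sqsubseteq v$, so that nothing cancels.

Appendix A constructs a finite set $G$ of nonzero integer vectors, called moves, and an integer $M$. Both depend only on the network. For each component $\Gamma$ there is a subset $G_\Gamma=-G_\Gamma\subseteq G$ with two properties:

- **(a)** The difference of any two states in $\Gamma$ is a conformal sum of moves in $G_\Gamma$, with integer multiplicities.
- **(b)** If $n\in\Gamma$, $g\in G_\Gamma$, and $n_j\ge M$ whenever $g_j<0$, then $n+g\in\Gamma$.

We call any nonempty set of states with these properties *regular*. Every nonempty slice $\Gamma_m$ of a regular set is regular, with moves $\{g\in G_\Gamma:g_i=0\}$. From now on, $O(\cdot)$ denotes a bound whose constant depends only on $N_S$, $G$ and $M$. We write $g_{\max}$ for the largest absolute entry of a move.

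For $n,n'\in\Gamma$, $g\in G_\Gamma$ and an integer $t\ge0$, repeated use of (b) gives

$$
(t+M)g\sqsubseteq n-n'\quad\Longrightarrow\quad n-tg\in\Gamma\ \text{ and }\ n'+tg\in\Gamma. \tag{17}
$$

Moving two states toward each other also raises the product of their weights. If $v$ is an integer vector with $2v\sqsubseteq n-n'$, then

$$
\ln\frac{W(n-v)\,W(n'+v)}{W(n)\,W(n')}\ \ge\sum_{j:\,v_j\ne0}\frac{v_j^2}{n'_j+2|v_j|}. \tag{18}
$$

To see this, note that $c$ cancels. Put $p=|v_j|$ and $r=\min(n_j,n_j')$. Species $j$ contributes a factor of at least

$$
\prod_{q=1}^p\frac{r+p+q}{r+q}\ge\Big(1+\frac p{r+p}\Big)^p .
$$

The logarithm of the last expression is at least $p^2/(r+2p)$, which gives (18).

In Appendix B we deduce from (a), (b) and (18) that, on any regular set and for any $c$,

$$
\langle n\rangle-n^*=O(1), \tag{19}
$$

where $n^*$ is any maximizer of $W$ on that set. This plays the role of Darroch's mean-mode rule for sums of Bernoulli variables [17]. Asymptotic approximations of the mean are known when the conserved totals grow along a fixed ray [18]. Equation (19) is uniform, and it allows rare and abundant species to coexist.

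We now compare maximizers $n^*(m)$ and $n^*(m')$ on two slices, following the proximity argument of Refs. [13,14]. Decompose their difference by (a).

- The moves with $g_i\ne0$ have total multiplicity at most $|m-m'|$, since the sum is conformal.
- A move with $g_i=0$ has multiplicity at most $M+1$. Otherwise (17) would place $n^*(m)-g$ and $n^*(m')+g$ in the same two slices. By (18) their weights would have a larger product than those of the two maximizers.

Therefore

$$
|n_j^*(m)-n_j^*(m')|\le g_{\max}\big[\,|m-m'|+(M+1)|G|\,\big]. \tag{20}
$$

Apply (19) to both slices. Distinct integers satisfy $|m-m'|\ge1$, so $\bar n(m)-\bar n(m')=O(|m-m'|)$. Substitution in (11) proves (4). Hence $\alpha\le C\max_K\|\xi_K\|_1<\infty$, and the trade-offs (2) and (3) are established.

### C. Macroscopic limit

In the macroscopic limit we replace $\langle n_i\rangle$ by the steady-state concentration $x_i$, at fixed conserved totals, and the variance by the scaled variance $D_i$.

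The large deviation function of (6) has Hessian $\mathsf X^{-1}$ at $x$, where $\mathsf X=\mathrm{diag}(x)$. Restricting it to $\mathcal V$ gives the scaled covariance matrix

$$
\mathsf V=\mathsf S'\left(\mathsf S'^{\mathrm T}\mathsf X^{-1}\mathsf S'\right)^{-1}\mathsf S'^{\mathrm T},\qquad D_i=V_{ii}, \tag{21}
$$

where the columns of $\mathsf S'$ form a basis of $\mathcal V$. This matrix satisfies $\mathsf V\mathsf X^{-1}v=v$ for all $v\in\mathcal V$. Since $\partial_\lambda x=\mathsf Xu$ lies in $\mathcal V$, we have $\partial_\lambda x=\mathsf Vu$. All of Sec. IV A therefore applies with $\mathsf V$ in place of the covariance.

The supremum over $x$ can now be evaluated. A *circuit* is a nonzero vector of $\mathcal V$ with minimal support. Up to scale there are finitely many, and every vector in $\mathcal V$ is a conformal sum of circuits [19].

Decompose the column $\mathsf Ve_i$ in this way. Each term $g$ satisfies $g_i=g^{\mathrm T}\mathsf X^{-1}\mathsf Ve_i$, and this is positive by conformality. Thus $\mathsf Ve_i/D_i$ is a convex combination of circuits normalized to $g_i=1$.

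Conversely, fix a circuit $g$. Set $x_j=1$ on its support and let the other $x_j$ tend to zero. We have $0\preceq\mathsf V\preceq\mathsf X$ and $\mathsf Vg=g$. Any limit point of $\mathsf V$ therefore has range $\mathbb Rg$ and equals $gg^{\mathrm T}/|g|^2$. The optimal macroscopic prefactor is consequently

$$
\alpha^{\mathrm M}=\max_K\ \max_{g:\,g_i\ne0}\ \frac{|\xi_K\cdot g|}{|g_i|}, \tag{22}
$$

where $g$ runs over the circuits.

This convexity property of weighted projections is classical [20]. Circuits were used in Ref. [21] to bound the response of detailed-balanced networks to added material; see also Ref. [22]. Equation (22) combines them with cuts to treat rate perturbations at arbitrary driving.

### D. Binding networks

Example (9) has $\alpha^{\mathrm M}=0$ and $\alpha=1$, so (22) does not always hold at finite volume. It does hold for a common class of enzymatic models.

Suppose the conservation laws are spanned by the totals of certain moieties, each classed as an enzyme or a substrate. Suppose also that each species contains at most one enzyme moiety and at most one substrate moiety. Let $\Gamma$ consist of all states with given totals.

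Appendix C shows that the exact vector $\mathrm{Cov}\{n_i,n\}/\mathrm{Var}\{n_i\}$ is then a convex combination of circuits with $g_i=1$. By (14), the trade-offs hold on $\Gamma$ with the prefactor $\alpha^{\mathrm M}$ at every volume.

### E. Three models

We now evaluate the prefactors for the deficiency zero models studied numerically in Ref. [9].

*Single cycle and single conservation law.* Number the channels from left to right in

$$
A+B\rightleftharpoons2A\rightleftharpoons B+C\rightleftharpoons A+B. \tag{23}
$$

Each cut isolates one end of the perturbed channel. The values of $|\xi_K\cdot g|$ on the three circuits are:

| Isolated complex | Channels | $e_A-e_B$ | $e_A-e_C$ | $e_B-e_C$ |
|---|---|---|---|---|
| $A+B$ | 1, 3 | 1 | 1 | 2 |
| $2A$ | 1, 2 | 1 | 0 | 1 |
| $B+C$ | 2, 3 | 0 | 1 | 1 |

Hence $\alpha^{\mathrm M}=2$ for species $B$ and $C$ under channels 1 and 3, and $\alpha^{\mathrm M}=1$ otherwise. This is Table I of Ref. [9]. Appendix D shows that these bounds hold at every copy number.

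*Multiple conservation laws.* The cycle

$$
E+S\rightleftharpoons ES_1\rightleftharpoons E+P\rightleftharpoons ES_2\rightleftharpoons E+S \tag{24}
$$

is a binding network. Its circuits are the six differences between two complexes, so $\alpha^{\mathrm M}=1$ for every species and channel. When the enzyme is present, all states with given totals are connected. When it is absent, nothing reacts. The bounds therefore hold with prefactor one on every component.

*Multiple cycles.* Add the triangle $\emptyset\rightleftharpoons E\rightleftharpoons2W\rightleftharpoons\emptyset$ to (24). The circuits become $e_E$, $e_W$, and the differences among $S$, $P$, $ES_1$ and $ES_2$. Equation (22) gives $\alpha^{\mathrm M}=1$ for these four substrate forms under every channel. For $E$ and $W$ it gives $0$ under the channels of (24), and $1$ and $1/2$ under the channels of the triangle. This is Table II of Ref. [9].

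This model is again a binding network. The parity of $n_W$ is also conserved, but $n_W$ remains independent of the other species. The argument of Appendix C is thus unchanged, and the same bounds hold at every volume.

## V. Deficiency Nonzero

The assumption $\delta=0$ cannot be dropped. Couple the Schlögl model [23] to a reporter species $Y$:

$$
\emptyset\underset{3+\eta}{\overset{1+\eta}{\rightleftharpoons}}X,\qquad
2X\underset{1}{\overset{3}{\rightleftharpoons}}3X,\qquad
X\underset{1}{\overset{\eta}{\rightleftharpoons}}Y. \tag{25}
$$

This network has deficiency one and no conservation law. Its only chemical cycle runs forward through channel 2 and backward through channel 1. The force on it is $\ln[3(3+\eta)/(1+\eta)]$, which is below $\ln9$ for all $\eta>0$.

The macroscopic steady state satisfies $(x_X-1)^3+\eta(x_X-1)=0$ and $x_Y=\eta x_X$. It is unique, with $x_X=1$. Implicit differentiation gives $k_{+2}\,\partial x_Y/\partial k_{+2}=3$ and $\partial x_Y/\partial B_2=2$.

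In the linear noise approximation [24], the scaled covariance solves $\mathsf{LV}+\mathsf{VL}^{\mathrm T}+\mathsf N=0$, with

$$
\mathsf L=\begin{pmatrix}-2\eta&1\\ \eta&-1\end{pmatrix},\qquad
\mathsf N=\begin{pmatrix}8+4\eta&-2\eta\\-2\eta&2\eta\end{pmatrix}. \tag{26}
$$

The matrix $\mathsf L$ is stable. The solution has $V_{XY}=4/(1+2\eta)$ and $D_Y=\eta(1+V_{XY})<5\eta$. Therefore

$$
\frac{k_{+2}}{D_Y}\frac{\partial x_Y}{\partial k_{+2}}>\frac3{5\eta},\qquad\frac1{D_Y}\frac{\partial x_Y}{\partial B_2}>\frac2{5\eta}. \tag{27}
$$

Both ratios diverge as $\eta\to0$ while the force stays bounded. No finite prefactor makes the macroscopic trade-offs valid for this network, whatever finite increasing function replaces $\tanh(\mathcal F/4)$.

## VI. Concluding Remarks

We have proved the trade-offs (2) and (3) for all reversible deficiency zero CRNs, with the three properties conjectured in Ref. [9]. The optimal prefactor is given by (15). It reduces to the finite maximum (22) in the macroscopic limit, and that value also bounds the response of binding networks at all copy numbers.

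The proof also limits logarithmic sensitivity. Equations (19) and (B2) give $\mathrm{Var}\{n_i\}=O(1+\langle n_i\rangle)$. For any species with a mean of at least one molecule, $|\partial\ln\langle n_i\rangle/\partial\ln k_{\pm\rho}|$ is thus bounded by a constant of the network. Increasing the driving or the conserved totals cannot make it diverge.

The constant $C$ produced by our general argument is far from sharp, and we have no closed form for (15) in an arbitrary network. Example (9) shows that such a formula must depend on the integer structure of the reactions as well as on their span. It also remains open which networks of positive deficiency admit a finite prefactor.

## Appendix A: Moves Within a Component

Write $n\sim n'$ if two states lie in the same component. Extra molecules never disable a reaction, so $n\sim n'$ implies $n+w\sim n'+w$ for every $w\in\mathbb N^{N_S}$. This is the only property of the dynamics we need.

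We use Dickson's lemma [25]: any subset of $\mathbb N^d$ has finitely many minimal elements in the componentwise order. The construction adapts Graver's test sets [12] to such equivalence relations, whose finiteness properties are classical [26].

For an integer vector $v$ with positive and negative parts $v^\pm$, define

$$
U_v=\{w\in\mathbb N^{N_S}:\ w+v^+\sim w+v^-\}. \tag{A1}
$$

This set is closed under increasing $w$, and $U_{-v}=U_v$.

Consider all triples $(w,v^+,v^-)$ with $v\ne0$ and $w\in U_v$. Let $G$ be the finite set of vectors $v$ that occur in minimal triples. Choose $M$ to exceed every entry of $w_0+g^-$, for all $g\in G$ and all minimal elements $w_0$ of $U_g$. Let $G_\Gamma$ consist of the moves that are differences of two states of $\Gamma$.

To prove (a), take distinct $n,n'\in\Gamma$. Put $v=n-n'$ and $w=\min(n,n')$, so that $w\in U_v$. Some minimal triple $(w_0,g^+,g^-)$ lies below $(w,v^+,v^-)$. Then $g\sqsubseteq v$ and $n'-g^-\ge w\ge w_0$. Hence $n'-g^-\in U_g$, which says that $n'+g\sim n'$. In particular $g\in G_\Gamma$. Replace $n'$ by $n'+g$ and use induction on $\|v\|_1$.

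To prove (b), write $g=p-p'$ with $p,p'\in\Gamma$. For every $n\in\Gamma$,

$$
n+g^+\sim p'+g^+=p+g^-\sim n+g^-. \tag{A2}
$$

Thus $n\in U_g$, and $n\ge w_0$ for some minimal element $w_0$ of $U_g$. If $n_j\ge M$ whenever $g_j<0$, then also $n\ge w_0+g^-$. Hence $n-g^-\in U_g$, and $n+g\sim n$.

## Appendix B: The Mean and the Most Probable State

Let $\Gamma$ be regular, with $\pi\propto W$, and let $n^*$ maximize $W$ on $\Gamma$. A maximizer exists because $W$ is summable. Put

$$
z=n-n^*,\qquad\bar z=\langle z\rangle,\qquad s_j=n_j^*+1 .
$$

We prove $\bar z=O(1)$ in three steps.

### 1. Width of the distribution

Suppose $|z_j|\ge g_{\max}|G|(2t+M)$ for an integer $t\ge1$. In a conformal decomposition of $z$, some move with $g_j\ne0$ then occurs at least $2t+M$ times. By (17), both $n-tg$ and $n^*+tg$ lie in $\Gamma$.

Apply (18) with $v=tg$, and use $W(n^*+tg)\le W(n^*)$. This gives

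$$
W(n)\le e^{-t^2/(s_j+2t)}\,W(n-tg).
$$

For each $g$, the map $n\mapsto n-tg$ is injective. Summing over $n$ and $g$ yields

$$
\Pr\big\{|z_j|\ge g_{\max}|G|(2t+M)\big\}\le|G|\,e^{-t^2/(s_j+2t)}. \tag{B1}
$$

The exponential is at most $e^{-t^2/(2s_j)}+e^{-t/4}$. Summing the tail therefore gives

$$
\langle z_j^2\rangle\le C_1^2\,s_j,\qquad C_1=O(1). \tag{B2}
$$

### 2. Balance along a move

Fix $g\in G_\Gamma$. In this step $j$ ranges over the support of $g$, and $\underline s$ is the smallest $s_j$ on that support. We claim that

$$
\sum_j\frac{g_j\bar z_j}{s_j}=O(1/\underline s). \tag{B3}
$$

If $\underline s<4(M+g_{\max}+1)$, this follows from $|\bar z_j|/s_j\le C_1$. Otherwise, let $\mathcal B\subseteq\Gamma$ be the set on which $|z_j|\le s_j/4$ for all $j$. By (b), $n\pm g\in\Gamma$ for every $n\in\mathcal B$. By (B2) and Chebyshev's inequality, $\pi(\mathcal B^c)=O(1/\underline s)$.

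For $n\in\mathcal B$ and $|q|\le g_{\max}$, the number $n_j+q$ lies within $s_j/2$ of $s_j$. Hence

$$
\ln(n_j+q)=\ln s_j+\frac{z_j}{s_j}+O\!\left(\frac1{s_j}+\frac{z_j^2}{s_j^2}\right).
$$

The logarithm of $(n_j+g_j)!/n_j!$ is a signed sum of $|g_j|$ such terms. On $\mathcal B$ we therefore have

$$
f(n):=\ln\frac{W(n+g)}{W(n)}=f_0-\sum_j\frac{g_jz_j}{s_j}+O\Big(\frac1{\underline s}+\sum_j\frac{z_j^2}{s_j^2}\Big), \tag{B4}
$$

where $f_0=\sum_jg_j\ln(c_j/s_j)$. Maximality gives $f(n^*)\le0$. The same holds for $-g$, which reverses the sign of $f_0$. Thus $f_0=O(1/\underline s)$.

Next, $\langle\mathbb 1_{\mathcal B}\,e^f\rangle=\sum_{n\in\mathcal B}\pi(n+g)\le1$. Using $e^f\ge1+f$, we obtain

$$
\langle\mathbb 1_{\mathcal B}f\rangle\le\pi(\mathcal B^c)=O(1/\underline s). \tag{B5}
$$

By (B2), the error term in (B4) has mean $O(1/\underline s)$. By the Cauchy–Schwarz inequality,

$$
\frac{\langle\mathbb 1_{\mathcal B^c}|z_j|\rangle}{s_j}\le C_1\sqrt{\frac{\pi(\mathcal B^c)}{s_j}}=O(1/\underline s).
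$$

Substituting (B4) into (B5) now gives $-\sum_jg_j\bar z_j/s_j\le O(1/\underline s)$. Repeating the argument with $-g$ proves (B3).

### 3. Location of the mean

We first find a state of $\Gamma$ close to $\langle n\rangle$. For each $n$, fix a conformal decomposition $z=\sum_g\mu_g(n)g$, and put $\bar\mu_g=\langle\mu_g\rangle$. Then $\bar z=\sum_g\bar\mu_gg$, and for every species

$$
\sum_g\bar\mu_g|g_j|=\langle|z_j|\rangle\le C_1\sqrt{s_j}. \tag{B6}
$$

Call species $j$ abundant if $n_j^*-C_1\sqrt{s_j}\ge M$. Every other species has $s_j=O(1)$. Let $G'\subseteq G_\Gamma$ contain the moves that change only abundant species. By (B6), $\bar\mu_g=O(1)$ for $g\notin G'$. Therefore

$$
\tilde n=n^*+\sum_{g\in G'}\lfloor\bar\mu_g\rfloor\,g=\langle n\rangle+O(1). \tag{B7}
$$

Add the moves in (B7) one at a time. By (B6), no abundant species ever falls below $M$. Property (b) then shows that $\tilde n\in\Gamma$.

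Finally, take a conformal decomposition $\tilde n-n^*=\sum_g\mu'_gg$. For each move that occurs in it,

$$
\frac{\mu'_g}{\underline s}\le\mu'_g\sum_j\frac{g_j^2}{s_j}\le\sum_j\frac{g_j(\tilde n_j-n_j^*)}{s_j}=O(1/\underline s). \tag{B8}
$$

The second inequality is conformality, and the last step uses (B3) and (B7). The factor $\underline s$ cancels, so every $\mu'_g$ is $O(1)$. Hence $\tilde n-n^*=O(1)$, which together with (B7) proves (19).

## Appendix C: Binding Networks

We use the alternating chains of monomer-dimer theory [27] together with loop erasure [28].

A species with no moiety is independent of all the others, and its unit vector is a circuit. We set such species aside.

Form a directed multigraph whose vertices are the moiety types and one extra vertex $o$. Each species is an edge from its enzyme moiety to its substrate moiety, with $o$ replacing a missing moiety. Vectors of $\mathcal V$ are circulations on this graph, and circuits are simple cycles.

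Differences of states are conformal sums of simple cycles, so the values of $n_i$ on $\Gamma$ form an interval. By (11), it suffices to show that $\bar n(m+1)-\bar n(m)$ is a convex combination of simple cycles with $g_i=1$.

On each slice, remove the molecules of species $i$ and label the remaining moieties individually. An arrangement groups these moieties into molecules of the other species and has weight $\prod_jc_j^{n_j}$. The number of arrangements with given copy numbers is proportional to $\prod_{j\ne i}1/n_j!$. Random arrangements therefore reproduce the conditional law on the slice.

Draw a blue arrangement for slice $m+1$ and an independent red arrangement for slice $m$. The red one contains one or two extra moieties, which we mark. Every unmarked moiety belongs to one molecule of each color, so the molecules link into chains of alternating color. Exchanging the colors on all chains without a marked moiety preserves the weight. Those chains contribute nothing to the mean difference between red and blue counts.

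The remaining molecules trace a walk from the tail of edge $i$ to its head. Red edges are traversed forward and blue edges backward. If two marked moieties lie on different chains, both chains end at $o$, and we join them there. The possible walks avoid edge $i$, visit $o$ at most once, and visit no moiety type more often than it has copies.

The probability of a walk is proportional to a product of three factors:

- the weights $c_j$ along the walk;
- the number of ways to label the visited moieties;
- the total weight of the red and blue arrangements of the unused moieties.

Each factor depends only on how many times each edge is used.

Split the walk as $\ell_0e_1\ell_1\cdots e_r\ell_r$, where each closed walk $\ell_k$ continues until the last visit to its starting vertex. The edges $e_1,\dots,e_r$ form a simple path. Reversing all the $\ell_k$ is an involution that preserves this path and the probability of the walk. It reverses the flow carried by the loops, so their mean contribution vanishes.

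The mean difference between red and blue counts is thus the mean flow along a random simple path. Closing that path with edge $i$, traversed backward, expresses $\bar n(m)-\bar n(m+1)$ as a convex combination of simple cycles with $g_i=-1$. This is the required statement.

## Appendix D: The Three-Species Model

For network (23), let $\Lambda=n_A+n_B+n_C$. No reaction can occur if $\Lambda<2$. For $\Lambda\ge2$, the only component with more than one state contains all states except $(0,\Lambda,0)$, $(0,0,\Lambda)$ and $(1,0,\Lambda-1)$ [9].

On the slice $n_i=m$, another species $n_j$ is binomial with $\Lambda-m$ trials, restricted to an interval. The ratio of the binomial weights for $\Lambda-m-1$ and $\Lambda-m$ trials decreases with $n_j$. Hence $\bar n_j(m+1)\le\bar n_j(m)$ whenever neither end of the interval increases. The list of excluded states leaves only two exceptions.

- For $(i,j)=(C,B)$ and $m=\Lambda-2$, the next slice has $n_B=1$. The mean increases by at most one.
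- For $(i,j)=(B,C)$ and $m=0$, compare $n_C-1$ on the next slice with $n_C$ on the present one. Neither end of the interval increases, and $\binom{\Lambda-1}{k+1}/\binom{\Lambda}{k}$ decreases with $k$. The mean again increases by at most one.

The entries of $\bar n(m+1)-\bar n(m)$ sum to zero. Each such increment is therefore a convex combination of circuits with $g_i=1$ and, for $i=B$ or $C$, the vector $\Delta\nu_2=(-2,1,1)$. By (12), $|\xi_K\cdot\Delta\nu_2|\le1\le\alpha^{\mathrm M}$. Equations (11) and (14) then give both trade-offs with the prefactor $\alpha^{\mathrm M}$, for every $\Lambda$.
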